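\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\oO}{\overline{\Omega}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Bidomain operators on Lipschitz domains]{Sharp $L^\infty$ resolvent estimates for bidomain operators on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $L^\infty$ resolvent estimate for the bidomain operator on every bounded Lipschitz domain in $\R^d$ with Lipschitz conductivities. No compatibility of the two conductivities at the boundary is assumed. In the plane the H\"older exponent $1/2$ suffices, and on $C^1$-domains any positive H\"older exponent suffices. Counterexamples show that all three thresholds are optimal, and that the estimate can fail on a half space with smooth periodic conductivities. Under the same hypotheses as for the estimate, we obtain a bounded analytic semigroup on $L^p$ for $1\le p\le\infty$ and a bounded $H^\infty$-calculus for $1<p<\infty$.
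\end{abstract}

\maketitle

\section{Introduction}

The electrical activity of cardiac tissue occupying a domain $\Omega\subset\R^d$, $d\ge2$, is described by the bidomain equations
\begin{equation}\label{BDE}
\begin{cases}
\partial_tu+f(u,w)-\nabla\cdot(\sigma_i\nabla u_i)=s_i&\text{in }(0,\infty)\times\Omega,\\
\partial_tu+f(u,w)+\nabla\cdot(\sigma_e\nabla u_e)=-s_e&\text{in }(0,\infty)\times\Omega,\\
\partial_tw+g(u,w)=0,\quad u=u_i-u_e&\text{in }(0,\infty)\times\Omega,\\
\sigma_i\nabla u_i\cdot n=\sigma_e\nabla u_e\cdot n=0&\text{on }(0,\infty)\times\partial\Omega,\\
u(0)=u_0,\quad w(0)=w_0&\text{in }\Omega.
\end{cases}
\end{equation}
The unknowns are the potentials $u_i,u_e$ inside and outside the cells, their difference $u$, and a vector $w$ of $m$ ionic variables. The conductivities $\sigma_{i,e}$ are symmetric matrix fields, and $n$ is the outer normal. Eliminating $u_{i,e}$ from the linear part leaves a nonlocal operator $A$ acting on $u$, the bidomain operator.

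The Hilbert space theory goes back to Colli Franzone and Savar\'e \cite{CS}, and to Bourgault, Coudi\`ere and Pierre \cite{BCP}, who introduced $A$. Giga and Kajiwara \cite{GK} started the theory outside $L^2$. Their main theorem is the estimate
\begin{equation}\label{GKest}
|\lambda|\|u\|_\infty+|\lambda|^{1/2}\bigl(\|\nabla u_i\|_\infty+\|\nabla u_e\|_\infty\bigr)\le C\|(\lambda+A)u\|_\infty
\end{equation}
for large $\lambda$ in a sector. They assume that $\partial\Omega$ is $C^2$, that $\sigma_{i,e}$ are $C^1$, and that $n$ is an eigenvector of both matrices on $\partial\Omega$. Hieber and Pr\"uss \cite{HP} then proved that $A$ has a bounded $H^\infty$-calculus in $L^p$, $1<p<\infty$. They work on bounded $C^{1,1}$-domains with Lipschitz conductivities such that
\begin{equation}\label{comp}
\sigma_en\ \text{ is parallel to }\ \sigma_in\quad\text{on }\partial\Omega;
\end{equation}
see also \cite[Section 2.1]{HHS}. These results underlie later work on periodic and stochastic problems \cite{HKKT,HHS}. All sectoriality results for $p\ne2$ known to us use \eqref{comp}, which gives the two elliptic operators in \eqref{BDE} a common domain.

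Our aim is to remove \eqref{comp} and to find out how much regularity the $L^\infty$ theory needs. Let $\Omega$ be a bounded Lipschitz domain and let $\sigma_{i,e}\in C^{0,\beta}(\oO)$. We prove $|\lambda|\|u\|_\infty\le C\|(\lambda+A)u\|_\infty$ whenever
\[
\alpha+\beta>1,
\]
where $\alpha$ is a H\"older exponent of the scalar Neumann problem for $\sigma_i+\sigma_e$. This covers $\beta=1$ in every dimension, $\beta\ge1/2$ in the plane, and every $\beta>0$ on $C^1$-domains. We show that none of these ranges can be enlarged. In particular, the natural analogue of the scalar theory, an $L^\infty$ estimate for bounded measurable conductivities, is false. It fails even for continuous conductivities on a ball. The full estimate \eqref{GKest} holds on bounded $C^{1,\nu}$-domains with H\"older conductivities.

Some restriction on the domain at infinity is needed as well. In the arXiv version of \cite{GK}, Theorem 2.3 is stated for all uniformly $C^2$-domains, and we give a counterexample to that statement on a half space. For bounded domains, the case used in the applications in \cite{GK}, it is contained in Theorem \ref{main} below.

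The proof localizes the equations on balls of radius $N|\lambda|^{-1/2}$ and absorbs the errors for large $N$. This is the scheme of Masuda and Stewart (see \cite{Ste}). It was adapted to the Stokes system by Abe, Giga and Hieber \cite{AGH}, and to nonsmooth domains by Geng and Shen \cite{GS} and Shen \cite{Shen}. From \cite{GS} we take the idea of controlling the nonlocal term only on average and only above the scale $|\lambda|^{-1/2}$. Here $u_e$ plays the role of the pressure, and the new point is a bound for its oscillation (Lemma \ref{osc}). By duality, this bound is a statement about a Neumann potential $\psi$. The decay of $\psi$ contributes the exponent $\alpha$. The fractional smoothness of $\sigma_i\nabla\psi$, extended by zero, contributes $\beta$. The jump of this field across $\partial\Omega$ is handled by Savar\'e's translation method \cite{Sav}, which takes the place of \eqref{comp}.

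Section 2 contains the statements and Section 3 the proof of the resolvent estimate. The counterexamples are in Section 4. Section 5 treats the semigroup and the functional calculus, and Section 6 returns to \eqref{BDE}.

\section{Resolvent estimates for bidomain equations}

\subsection{Preliminaries and definitions}

Unless stated otherwise, $\Omega$ is a bounded Lipschitz domain. Fix $r_0\in(0,1]$ and $L$ such that, in each ball of radius $10r_0$ centered on $\partial\Omega$, the domain agrees with a rotated epigraph of an $L$-Lipschitz function. We put $\Omega(x,r)=\Omega\cap B(x,r)$ and $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|_S$ for the norm of $L^2(S)$, and
\[
[v]_{x,r}=r^{-d/2}\|v\|_{\Omega(x,r)}.
\]
Integrals are over $\Omega$ unless indicated. The conductivities are always real, symmetric, bounded and uniformly positive definite, and $\sigma:=\sigma_i+\sigma_e$. Let $\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|<\theta\}$.

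The resolvent problem is to find $u_{i,e}\in H^1(\Omega)$ such that, with $u=u_i-u_e$,
\begin{equation}\label{res}
\lambda\int u\varphi+\int\sigma_i\nabla u_i\cdot\nabla\varphi=\int s\varphi,\qquad
\lambda\int u\varphi-\int\sigma_e\nabla u_e\cdot\nabla\varphi=\int s\varphi
\end{equation}
for all $\varphi\in H^1(\Omega)$. Subtracting the two equations gives
\begin{equation}\label{ell}
\int\sigma\nabla u_e\cdot\nabla\varphi=-\int\sigma_i\nabla u\cdot\nabla\varphi\qquad(\varphi\in H^1(\Omega)).
\end{equation}
For any $u\in H^1(\Omega)$, \eqref{ell} determines $u_e$ and $u_i=u+u_e$ up to a common constant. The bilinear form
\[
\fa(u,v)=\int\sigma_i\nabla u_i\cdot\nabla v=\int\sigma_i\nabla u_i\cdot\nabla v_i+\int\sigma_e\nabla u_e\cdot\nabla v_e
\]
is symmetric, and $\fa(u,\bar u)$ is comparable to $\|\nabla u\|_2^2$. The associated nonnegative self-adjoint operator in $L^2(\Omega)$ is the bidomain operator $A$ of \cite{BCP}. For $\lambda\in\Sigma_\pi$ and $s\in L^2(\Omega)$, problem \eqref{res} is equivalent to $u=(\lambda+A)^{-1}s$.

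We use the following standard scalar estimates, for $x\in\oO$ and $0<r\le r_0$. First, there is $K=K(\Omega)\ge2$ such that
\begin{equation}\label{poin}
\inf_{c}\|v-c\|_{\Omega(x,2r)}\le Cr\|\nabla v\|_{\Omega(x,Kr)}.
\end{equation}
Next let $\tau$ be one of $\sigma_i,\sigma_e,\sigma$. Suppose that $-\nabla\cdot(\tau\nabla v)=F$ weakly in $\Omega(x,r)$, with zero conormal derivative on $\partial\Omega\cap B(x,r)$. If $2\le q\le\tilde q\le\infty$ and $1/q-1/\tilde q\le1/d$, then
\begin{equation}\label{Lq}
r^{-d/\tilde q}\|v\|_{L^{\tilde q}(\Omega(x,r/2))}\le C\bigl([v]_{x,r}+r^{2-d/q}\|F\|_{L^q(\Omega(x,r))}\bigr).
\end{equation}
Moreover, for some $\alpha_0\in(0,1)$ the H\"older seminorm satisfies
\begin{equation}\label{DG}
r^{\alpha_0}|v|_{C^{0,\alpha_0}(\Omega(x,r/2))}\le C\bigl([v]_{x,r}+r^2\|F\|_{L^\infty(\Omega(x,r))}\bigr).
\end{equation}
After a bi-Lipschitz flattening and an even reflection, these are the interior estimates of De Giorgi, Nash and Stampacchia \cite{Sta}, \cite[Chapter 8]{GT}. If $\partial\Omega$ is $C^{1,\nu}$ for some $\nu>0$ and $\tau$ is H\"older continuous, the right side of \eqref{DG} also bounds $r\|\nabla v\|_{L^\infty(\Omega(x,r/2))}$. This is the Schauder estimate for the conormal problem \cite{Lie}.

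\begin{definition}
A number $\alpha\in(0,1)$ is \emph{admissible} for $(\Omega,\sigma)$ if there is $C$ such that
\begin{equation}\label{H}
\|\nabla v\|_{\Omega(x,r)}\le C(r/\rho)^{d/2-1+\alpha}\|\nabla v\|_{\Omega(x,\rho)}
\end{equation}
whenever $x\in\oO$, $0<r\le\rho\le\diam\Omega$, and $v\in H^1(\Omega)$ satisfies $\int\sigma\nabla v\cdot\nabla\varphi=0$ for all $\varphi\in H^1(\Omega)$ that vanish outside $B(x,\rho)$.
\end{definition}

The next lemma collects known facts.

\begin{lemma}\label{adm}
{\rm(i)} Some $\alpha>0$ is always admissible.

{\rm(ii)} If $\partial\Omega$ is $C^1$ and $\sigma\in C(\oO)$, every $\alpha<1$ is admissible.

{\rm(iii)} If $d=2$ and $\sigma\in C(\oO)$, some $\alpha>1/2$ is admissible.
\end{lemma}

\begin{proof}
Part (i) follows from Caccioppoli's inequality, \eqref{DG} and \eqref{poin}. In (ii), a $C^1$ flattening keeps the coefficients continuous, and \eqref{H} is the Morrey estimate obtained by freezing them \cite[Chapter III]{Gia}.

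In (iii), interior balls are treated as in (ii), so it suffices to consider $x\in\partial\Omega$ and small $\rho$. After a linear change of variables, $\sigma(x)=I$. Near $x$ the domain misses a sector with vertex $x$, whose angle $\vartheta>0$ can be chosen independently of $x$. The field $\sigma\nabla v$ has a stream function $\tilde v$ near $x$ which vanishes on $\partial\Omega$ and solves $\nabla\cdot((\det\sigma)^{-1}\sigma\nabla\tilde v)=0$. Put $e(t)=\|\nabla\tilde v\|^2_{\Omega(x,t)}$. Integration by parts and Wirtinger's inequality on an arc of length $(2\pi-\vartheta)t$ give
\[
e(t)\le(1+o(1))\frac{2\pi-\vartheta}{2\pi}\,te'(t)\qquad\text{for a.e. }t<c\rho,
\]
where $o(1)\to0$ as $\rho\to0$, uniformly in $x$. Hence $t^{-2\alpha}e(t)$ is nondecreasing for some $\alpha>1/2$.
\end{proof}

\subsection{The estimate and its optimality}

\begin{theorem}[$L^\infty$ resolvent estimate]\label{main}
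Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and let $\sigma_{i,e}\in C^{0,\beta}(\oO)$, $0<\beta\le1$. Assume that some $\alpha>1-\beta$ is admissible for $(\Omega,\sigma_i+\sigma_e)$. Then there is $\kappa>0$, and for each $\varepsilon\in(0,\pi/2)$ there is $C>0$, such that the following holds. For $\lambda\in\Sigma_{\pi-\varepsilon}$ and $s\in L^\infty(\Omega)$, the solution $u$ of \eqref{res} is continuous on $\oO$, and for $x,x'\in\oO$
\begin{align}
|\lambda||u(x)|&\le C\esssup_{y\in\Omega}\frac{|s(y)|}{(1+|\lambda|^{1/2}|x-y|)^{\kappa}}\le C\|s\|_\infty,\label{m1}\\
|\lambda||u(x)-u(x')|&\le C\bigl(|\lambda|^{1/2}|x-x'|\bigr)^\kappa\|s\|_\infty.\label{m2}
\end{align}
If in addition $\partial\Omega$ is $C^{1,\nu}$ for some $\nu>0$, then
\begin{equation}\label{m3}
|\lambda|^{1/2}\bigl(\|\nabla u\|_\infty+\|\nabla u_i\|_\infty+\|\nabla u_e\|_\infty\bigr)\le C\|s\|_\infty.
\end{equation}
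\end{theorem}

Lemma \ref{adm} makes the hypothesis explicit.

\begin{corollary}\label{cor}
Theorem \ref{main} applies to all $\sigma_{i,e}\in C^{0,\beta}(\oO)$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Omega$ is a bounded Lipschitz domain and $\beta=1$;
\item[(b)] $\Omega$ is a bounded Lipschitz domain in $\R^2$ and $\beta\ge1/2$;
\item[(c)] $\Omega$ is a bounded $C^1$-domain and $\beta>0$.
\end{itemize}
\end{corollary}

\begin{theorem}[Optimality]\label{sharp}
{\rm(i)} Let $d\ge3$ and $0<\beta<1$, or $d=2$ and $0<\beta<1/2$. There are a bounded Lipschitz domain $\Omega\subset\R^d$ and $\sigma_{i,e}\in C^{0,\beta}(\oO)$ such that
\begin{equation}\label{fail}
\limsup_{\lambda\to+\infty}\lambda\|(\lambda+A)^{-1}\|_{\mathcal L(L^\infty(\Omega))}=\infty.
\end{equation}

{\rm(ii)} On every bounded Lipschitz domain there are $\sigma_{i,e}\in C(\oO)$, equal to $I$ near $\partial\Omega$, for which \eqref{fail} holds.

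{\rm(iii)} Let $d\ge3$, $\Omega=\{x_d>0\}$ and $\sigma_{i,e}=\diag((1\pm\frac12\cos x_1)^{-1},1,\dots,1)$. For every $\lambda>0$ and $M>0$ there are $s\in C_c^\infty(\Omega)$ and a strong solution
\[
u,u_{i,e}\in W^{1,\infty}(\Omega)\cap\bigcap_{p<\infty}W^{2,p}_{loc}(\oO)
\]
of the resolvent problem with $\lambda\|u\|_\infty>M\|s\|_\infty$.
\end{theorem}

\begin{remark}
(1) In (iii) the normal is an eigenvector of both matrices, so the hypotheses of \cite[Theorem 2.3]{GK} are met. The blow-up argument there bounds the gradients of the two limit potentials, but not the potentials themselves. In that class the limit problem has the nonconstant solution $u_i=u_e=x_1$.

(2) Theorem \ref{sharp} shows that the exponents in Corollary \ref{cor} are optimal for the three classes of domains. We do not claim that $\alpha+\beta>1$ is necessary for each individual pair of conductivities. It is not when $\sigma_i=\sigma_e$.
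\end{remark}

\section{Proof of the $L^\infty$ resolvent estimate}

Decreasing $\beta$ slightly if necessary, we assume $\beta<1$ and $\alpha+\beta>1$. Put
\[
h=|\lambda|^{-1/2},\qquad R=Nh,\qquad G=|u|+h|\nabla u_i|+h|\nabla u_e|,\qquad E(x)=[G]_{x,R}.
\]
The number $N\ge K$ is fixed at the end of Step 4, and until then all constants are independent of $N$. In Steps 1--5 we assume $R\le r_0$. Since $G\in L^2(\Omega)$, the function $E$ is bounded on $\oO$.

\medskip\noindent\textbf{Step 1 (Neumann potentials).}
For a real $F\in L^2(\Omega)$ with mean zero, let $\psi\in H^1(\Omega)$ be a real solution of
\begin{equation}\label{psi}
\int\sigma\nabla\psi\cdot\nabla\varphi=\int F\varphi\qquad(\varphi\in H^1(\Omega)).
\end{equation}

\begin{lemma}\label{decay}
If $x\in\oO$ and $F$ vanishes outside $B(x,2R)$, then $\|\nabla\psi\|_2\le CR\|F\|_2$ and
\[
\|\nabla\psi\|_{\Omega\setminus B(x,\rho)}\le C(R/\rho)^{d/2-1+\alpha}R\|F\|_2\qquad(\rho\ge R).
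\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{psi} with $\varphi=\psi$ and \eqref{poin}. For the second we may therefore assume $KR\le\rho\le\diam\Omega$. Let $X\in L^2(\Omega;\R^d)$ vanish in $B(x,\rho)$, and solve $\int\sigma\nabla v\cdot\nabla\varphi=\int X\cdot\nabla\varphi$ for all $\varphi\in H^1(\Omega)$. By \eqref{poin} and \eqref{H},
\[
\Bigl|\int X\cdot\nabla\psi\Bigr|=\Bigl|\int Fv\Bigr|\le CR\|F\|_2\|\nabla v\|_{\Omega(x,KR)}\le CR\|F\|_2(R/\rho)^{d/2-1+\alpha}\|X\|_2.\qedhere
\]
\end{proof}

For $y\in\oO$ and $0<r\le r_0$ put
\[
Y(y,r)=\|\nabla\psi\|_{\Omega(y,4r)}+r\|F\|_{\Omega(y,4r)}.
\]
The following boundary layer estimate uses the method of \cite{Sav}.

\begin{lemma}\label{layer}
For every $\ell>0$ we have $\|\nabla\psi\|_{\Omega(y,2r)\cap\{\delta\le\ell\}}\le C(\ell/r)^{\beta/2}Y(y,r)$.
\end{lemma}

\begin{proof}
Write $Y=Y(y,r)$ and $t=\ell\sqrt{1+L^2}$. We may assume that $t\le r$ and that the layer is nonempty. Then $\Omega$ agrees in $B(y,7r)$ with an epigraph $D$ in some direction $e$, and the layer lies in $D\setminus(D+te)$. Take $\xi\in C_c^\infty(B(y,3r))$ with $0\le\xi\le1$, $\xi=1$ on $B(y,2r)$ and $|\nabla\xi|\le C/r$.

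Let $\psi_t=\psi(\cdot+te)$. Then $\|\psi_t-\psi\|_{\Omega(y,3r)}\le tY$. Testing \eqref{psi} with $\xi(\psi_t-\psi)$ gives
\[
\Bigl|\int\xi\,\sigma\nabla\psi\cdot\nabla(\psi_t-\psi)\Bigr|\le C\frac trY^2.
\]
By convexity of the quadratic form of $\sigma$,
\[
\int_D\xi\,\sigma\nabla\psi\cdot\nabla\psi\le\int_D\xi\,\sigma\nabla\psi_t\cdot\nabla\psi_t+C\frac trY^2.
\]
We change variables in the last integral. Translating $\xi\sigma$ by $te$ changes it by at most $C(t/r+t^\beta)\le C(t/r)^\beta$. So this integral is at most $\int_{D+te}\xi\,\sigma\nabla\psi\cdot\nabla\psi+C(t/r)^\beta Y^2$. Hence
\[
\int_{D\setminus(D+te)}\xi\,\sigma\nabla\psi\cdot\nabla\psi\le C(t/r)^\beta Y^2.\qedhere
\]
\end{proof}

\noindent\textbf{Step 2 (Fractional integration by parts).}

\begin{lemma}\label{pair}
Let $y\in\oO$ and $R\le r\le r_0$. Let $\zeta$ be Lipschitz with compact support in $B(y,r)$, $0\le\zeta\le1$ and $|\nabla\zeta|\le C/r$. Then
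\[
\Bigl|\int\zeta\,\sigma_i\nabla\psi\cdot\nabla u\Bigr|\le\frac Ch\,N^{-\beta/2}\Bigl(\frac Rr\Bigr)^\beta r^{d/2}\,Y(y,r)\sup_{\Omega(y,2r)}E.
\]
\end{lemma}

\begin{proof}
Write $Y=Y(y,r)$, and let $E_*$ be the supremum in the statement. Let $\ell_k=2^kh$ for $0\le k\le k_*$, where $r/2<\ell_{k_*}\le r$. Put
\[
T_k=\Omega(y,2r)\cap\{\delta\le9\ell_k\}\quad(k<k_*),\qquad T_{k_*}=\Omega(y,2r).
\]
Since $\partial\Omega$ is Lipschitz, $T_k$ is covered by at most $C\max(\ell_k,R)r^{d-1}R^{-d}$ balls of radius $R$ centered in $T_k$. Together with Lemma \ref{layer}, this gives
\begin{equation}\label{Tk}
\|\nabla\psi\|_{T_k}\le C\Bigl(\frac{\ell_k}r\Bigr)^{\beta/2}Y,\qquad
\|G\|_{T_k}\le C\Bigl(\frac{\max(\ell_k,R)}r\Bigr)^{1/2}r^{d/2}E_*.
\end{equation}

Let $\vartheta$ be a nondecreasing Lipschitz function equal to $0$ on $[0,2]$ and to $1$ on $[4,\infty)$. On $\Omega$ put $\vartheta_k=\vartheta(\delta/\ell_k)$, and write
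\[
\zeta=\zeta(1-\vartheta_0)+\sum_{k=0}^{k_*}\chi_k,\qquad\chi_k=\zeta(\vartheta_k-\vartheta_{k+1})\ \ (k<k_*),\qquad\chi_{k_*}=\zeta\vartheta_{k_*}.
\]
The first term vanishes outside $T_0$. Its contribution to the integral is at most $Ch^{-1}\|\nabla\psi\|_{T_0}\|G\|_{T_0}$.

Fix $k$ and drop it from the notation. We have $|\nabla\chi|\le C/\ell$, and the closed $\ell$-neighborhood of $\supp\chi$ is a compact subset of $\Omega$ contained in $T$. For $|z|\le h$ let $D_zv=v(\cdot+z)-v$ and $\varphi=\chi^2D_z\psi$. Testing \eqref{psi} with $D_{-z}\varphi$ gives
\[
\int\sigma\nabla D_z\psi\cdot\nabla\varphi=-\int(D_z\sigma)\nabla\psi(\cdot+z)\cdot\nabla\varphi+\int F\,D_{-z}\varphi.
\]
Here $|D_z\sigma|\le Ch^\beta$, $\|D_z\psi\|_{\supp\chi}\le h\|\nabla\psi\|_T$ and $\|D_{-z}\varphi\|_2\le h\|\nabla\varphi\|_2$. By Young's inequality and \eqref{Tk},
\[
\|\chi\nabla D_z\psi\|_2\le C\Bigl(\frac h\ell+h^\beta\Bigr)\|\nabla\psi\|_T+Ch\|F\|_T\le C\Theta,\qquad\Theta:=\Bigl(\frac h\ell\Bigr)^\beta\Bigl(\frac\ell r\Bigr)^{\beta/2}Y.
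\]
Consequently the field $X=\chi\sigma_i\nabla\psi$, extended by zero, satisfies $\|D_zX\|_2\le C\Theta$ for $|z|\le h$. Its mollification $X^h$ at scale $h$ has compact support in $\Omega$, contained in $T$, and
\[
\|X-X^h\|_2+h\|\nabla\cdot X^h\|_2\le C\Theta.
\]
Thus
\[
\Bigl|\int X\cdot\nabla u\Bigr|=\Bigl|\int(X-X^h)\cdot\nabla u-\int u\,\nabla\cdot X^h\Bigr|\le Ch^{-1}\Theta\|G\|_T.
\]

Summing over $k$, we bound the integral in the lemma by $Ch^{-1}r^{d/2}YE_*$ times
\[
\sum_{k=0}^{k_*}\Bigl(\frac h{\ell_k}\Bigr)^\beta\Bigl(\frac{\ell_k}r\Bigr)^{\beta/2}\Bigl(\frac{\max(\ell_k,R)}r\Bigr)^{1/2}.
\]
The terms with $\ell_k\le R$ add up to at most $C(h/r)^{\beta/2}(R/r)^{1/2}$. The others equal $(h/r)^\beta(\ell_k/r)^{(1-\beta)/2}$ and add up to at most $C(h/r)^\beta$. Both bounds are at most $C(h/R)^{\beta/2}(R/r)^\beta$.
\end{proof}

\noindent\textbf{Step 3 (Oscillation of $u_e$).}

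\begin{lemma}\label{osc}
There is $C_1\ge2$, depending only on $\Omega$, such that for all $x\in\oO$
\[
\inf_{c\in\mathbb C}\,[u_e-c]_{x,2R}\le CN^{1-\beta/2}\sum_{j\ge0}2^{-j(\alpha+\beta-1)}\sup_{\Omega(x,C_12^jR)}E.
\]
\end{lemma}

\begin{proof}
Let $F$ be real, with mean zero and $\|F\|_2=1$, and let it vanish outside $B(x,2R)$. It suffices to bound $R^{-d/2}|\int Fu_e|$. By \eqref{psi} and \eqref{ell},
\[
\int Fu_e=-\int\sigma_i\nabla\psi\cdot\nabla u.
\]

Put $c_0=\min(1/16,r_0/\diam\Omega)$ and $r(y)=\max(R,c_0|y-x|)$ for $y\in\oO$. Choose a maximal disjoint family of balls $B(y_l,r_l/10)$, where $y_l\in\oO$ and $r_l=r(y_l)$. The balls $B(y_l,r_l/2)$ cover $\oO$. The usual Whitney construction gives a partition of unity $(\zeta_l)$ on $\oO$ such that each $\zeta_l$ satisfies the hypotheses of Lemma \ref{pair} on $B(y_l,r_l)$. For each $j$, at most $C$ indices satisfy $2^jR\le r_l<2^{j+1}R$, and for these $B(y_l,2r_l)\subset B(x,C_12^jR)$.

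If $r_l>R$, then $B(y_l,4r_l)$ does not meet $B(x,12r_l)$. Hence Lemma \ref{decay} gives, for every $l$,
\[
Y(y_l,r_l)\le CR\,(R/r_l)^{d/2-1+\alpha}.
\]
Lemma \ref{pair} now yields
\[
\Bigl|\int\zeta_l\,\sigma_i\nabla\psi\cdot\nabla u\Bigr|\le CR^{d/2}N^{1-\beta/2}(R/r_l)^{\alpha+\beta-1}\sup_{\Omega(y_l,2r_l)}E.
\]
Summation over $l$ finishes the proof.
\end{proof}

\noindent\textbf{Step 4 (Localization and absorption).}
Let $x\in\oO$ and $c\in\mathbb C$. Take $\eta\in C_c^\infty(B(x,2R))$ with $0\le\eta\le1$, $\eta=1$ on $B(x,R)$ and $|\nabla\eta|\le C/R$. Test the first equation of \eqref{res} with $\eta^2\overline{(u_i-c)}$ and the second with $\eta^2\overline{(u_e-c)}$, and subtract. The result is
\begin{multline*}
\lambda\int\eta^2|u|^2+\sum_{k\in\{i,e\}}\int\eta^2\sigma_k\nabla u_k\cdot\nabla\bar u_k\\
=\int\eta^2s\bar u-2\sum_{k\in\{i,e\}}\int\eta\,\overline{(u_k-c)}\,\sigma_k\nabla u_k\cdot\nabla\eta.
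\end{multline*}
For $a,b\ge0$ and $\lambda\in\Sigma_{\pi-\varepsilon}$ we have $|\lambda a+b|\ge c_\varepsilon(|\lambda|a+b)$. Using Young's inequality and $|u_i-c|\le|u|+|u_e-c|$, we get
\[
E(x)\le Ch^2[s]_{x,2R}+CN^{-1}\bigl([u]_{x,2R}+[u_e-c]_{x,2R}\bigr).
\]
Since $[u]_{x,2R}\le C\sup_{\Omega(x,2R)}E$, Lemma \ref{osc} gives
\begin{equation}\label{iter}
E(x)\le Ch^2[s]_{x,2R}+CN^{-\beta/2}\sum_{j\ge0}2^{-j(\alpha+\beta-1)}\sup_{\Omega(x,C_12^jR)}E.
\end{equation}

Fix $0<\kappa<\min(\alpha+\beta-1,\beta/2,\alpha_0)$. Given $x_0\in\oO$, put
\[
W(y)=(1+|y-x_0|/h)^{-\kappa},\qquad M=\sup_{\oO}WE<\infty.
\]
We have $W(x)\le(1+|x-y|/h)^\kappa W(y)$. Multiplying \eqref{iter} by $W(x)$, we obtain
\[
M\le CN^\kappa h^2\|Ws\|_\infty+C_2N^{\kappa-\beta/2}M.
\]
Now fix $N\ge K$ so large that $C_2N^{\kappa-\beta/2}\le1/2$. Then
\begin{equation}\label{Ebound}
E(x_0)\le M\le Ch^2\|Ws\|_\infty.
\end{equation}

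\medskip\noindent\textbf{Step 5 (Pointwise bounds).}
By \eqref{poin} and \eqref{Ebound} there is a constant $c$ such that $v_{i,e}=u_{i,e}-c$ satisfy
\[
[v_i]_{x_0,h}+[v_e]_{x_0,h}+h^2\|s\|_{L^\infty(\Omega(x_0,h))}\le Ch^2\|Ws\|_\infty.
\]
These functions solve the scalar equations
\[
-\nabla\cdot(\sigma_{i,e}\nabla v_{i,e})=\pm\bigl(s-\lambda(v_i-v_e)\bigr)
\]
with zero conormal derivatives, and $|\lambda|h^2\le1$. Apply \eqref{Lq} to both equations, starting from $q=2$ and halving the radius each time. After at most $d$ steps we reach
\[
|v_i|+|v_e|\le Ch^2\|Ws\|_\infty\quad\text{on }\Omega(x_0,2^{-d}h).
\]
By \eqref{DG}, $u$ is continuous, and the last bound gives \eqref{m1} at $x_0$. Estimate \eqref{DG} also gives \eqref{m2} when $|x-x'|<2^{-d-1}h$. For the other pairs, \eqref{m2} follows from \eqref{m1}. On a $C^{1,\nu}$-domain the Schauder estimate gives \eqref{m3}.

\medskip\noindent\textbf{Step 6 (Small $\lambda$).}
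It remains to treat $h>h_0:=r_0/N$. A constant $s$ gives $u=s/\lambda$ and $\nabla u_{i,e}=0$. If $s$ has mean zero, so has $u$. Normalize $\int u_e=0$. The energy identity and Poincar\'e's inequality then give $\|u_i\|_{H^1}+\|u_e\|_{H^1}\le C\|s\|_2$. Since $|\lambda|h_0^2\le1$, the argument of Step 5 applies at the fixed scale $h_0$. It gives
\begin{equation}\label{small}
\|u\|_{C^{0,\alpha_0}(\oO)}\le C\|s\|_\infty,
\end{equation}
and also $\|\nabla u_{i,e}\|_\infty\le C\|s\|_\infty$ on a $C^{1,\nu}$-domain. In this range $|\lambda|$ is bounded and the weight in \eqref{m1} is comparable to $1$. So \eqref{m1}--\eqref{m3} follow by splitting $s$ into its mean and the remainder. Theorem \ref{main} is proved.\qed

\section{Counterexamples}

\subsection{Conical points}

We prove Theorem \ref{sharp}(i). An oscillating source resonates with an oscillation of the conductivities and creates a slowly varying potential, which a conical point then amplifies.

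\medskip\noindent\textbf{Step 1 (The domain).}
Let $\Gamma$ be a Lipschitz cone over a smooth connected open set $\omega\subset S^{d-1}$, and put $\Omega=\Gamma\cap B(0,1)$. Let $(Y_j)_{j\ge0}$ be a real orthonormal basis of Neumann eigenfunctions on $\omega$. Write the eigenvalues as $\gamma_j(\gamma_j+d-2)$ with $0=\gamma_0<\gamma_1\le\cdots$. We choose $\Gamma$ so that
\begin{equation}\label{gam}
\gamma:=\gamma_1<1-\beta.
\end{equation}

For $d=2$, take a sector of angle $\pi/\gamma$ with $1/2<\gamma<1-\beta$. For $d\ge3$, take an even $\zeta\in C_c^\infty(-\frac12,\frac12)$ with $\zeta\ge0$ and $\zeta=1$ on $[-\frac14,\frac14]$. For large $T$ put
\[
\Gamma=\bigl\{(x',x_d):x_d>|x'|\bigl(1+T\zeta(x_1/|x'|)\bigr)\bigr\}.
\]
On $\omega\cap\{|x_1|\le|x'|/4\}$ we have $|x'|<1/T$. Hence
\[
Z=\operatorname{sgn}(x_1)\min\Bigl\{1,\frac{2\log_+(T|x'|)}{\log T}\Bigr\}
\]
belongs to $H^1(\omega)$. It has mean zero, $\int_\omega Z^2\ge c$ and $\int_\omega|\nabla Z|^2\le C/\log T$. So $\gamma\to0$ as $T\to\infty$, which gives \eqref{gam}.

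We take $\sigma_{i,e}=I\pm B$ with $B$ symmetric and $|B|\le1/4$. For $u\in H^1(\Omega)$ put $p[u]=(u_i+u_e)/2$. Then, for all $\varphi\in H^1(\Omega)$,
\begin{equation}\label{pform}
\int(2\nabla p[u]+B\nabla u)\cdot\nabla\varphi=0,\qquad
\fa(u,\varphi)=\frac12\int\nabla u\cdot\nabla\varphi+\int B\nabla p[u]\cdot\nabla\varphi.
\end{equation}

\medskip\noindent\textbf{Step 2 (A test function at the vertex).}
Write $r=|x|$. The function $r^\gamma Y_1$ is homogeneous and not affine. Hence there are a constant symmetric matrix $B_0$ with $|B_0|\le1/4$ and a real $w\in C_c^\infty(\Gamma\cap\{1<r<2\})$ such that $F=\nabla\cdot(B_0\nabla w)$ satisfies $\int_\Gamma Fr^\gamma Y_1\ne0$. For $h<1/8$ let $w_h=w(\cdot/h)$, and let $p_h$ solve
\[
-2\Delta p_h=\nabla\cdot(B_0\nabla w_h)\ \text{ in }\Omega,\qquad\partial_np_h=0\ \text{ on }\partial\Omega.
\]
Then $\|\nabla p_h\|_2\le Ch^{d/2-1}$. For $r<h$, the function $p_h$ is a series in the $r^{\gamma_j}Y_j$. For $2h<r<1$, separation of variables gives, up to an additive constant that we take to be zero,
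\[
p_h=\sum_{j\ge1}b_jh^{d-2+\gamma_j}\Bigl(r^{2-d-\gamma_j}+\frac{\gamma_j+d-2}{\gamma_j}r^{\gamma_j}\Bigr)Y_j,\qquad
b_j=\frac{\int_\Gamma Fr^{\gamma_j}Y_j}{2(2\gamma_j+d-2)}.
\]
Here $b_1\ne0$, and $\sum4^{-\gamma_j}b_j^2<\infty$ by Bessel's inequality.

We draw two conclusions. First, as $h\to0$, the functions $\psi_h=h^{2-d-\gamma}p_h$ converge in $C^2_{loc}(\Omega)$ to a nonconstant harmonic function $\psi$. Second, $\partial\Gamma$ is smooth away from $0$, so these expansions and elliptic estimates on dyadic shells give
\begin{equation}\label{near}
r|\nabla p_h|+r^2|\nabla^2p_h|\le C\min\{(r/h)^\gamma,(h/r)^{d-2+\gamma}\}\qquad(0<r\le1/2).
\end{equation}

Fix $\eta\in C_c^\infty(B(0,1/2))$ with $0\le\eta\le1$ and $\eta=1$ on $B(0,1/4)$. By \eqref{near}, the field $X=\eta B_0\nabla p_h$ satisfies
\[
\|\nabla\cdot X\|_{L^1(\Omega)}+\|X\|_{L^1(\partial\Omega)}\le Ch^{d-2},\qquad\int_{\Omega\cap\{r=\rho\}}|X|\to0\quad(\rho\to0).
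\]
The divergence theorem therefore gives
\begin{equation}\label{near2}
\Bigl|\int\eta B_0\nabla p_h\cdot\nabla v\Bigr|+\Bigl|\int\nabla w_h\cdot\nabla v\Bigr|\le Ch^{d-2}\|v\|_\infty\qquad(v\in H^1(\Omega)).
\end{equation}

\medskip\noindent\textbf{Step 3 (The conductivities).}
After a rotation, $\partial_1\psi>0$ on some ball $D$ whose closure lies in $\Omega\cap\{r>1/2\}$. Choose nonzero $\chi_k\in C_c^\infty(D)$, $k\ge1$, with disjoint supports and $0\le\chi_k\le1$. Put
\[
B=\eta B_0+\sum_{k\ge1}B_k,\qquad B_k=h_k^\beta\chi_k\cos(x_1/h_k)\,e_1\otimes e_1.
\]
The numbers $h_k\downarrow0$ will be chosen inductively, subject to $h_k<1/8$, $h_k^\beta\le1/4$ and $h_k\|\nabla\chi_k\|_\infty\le1$. The $B_k$ then have uniformly bounded $C^{0,\beta}$ norms and disjoint supports. Thus $B\in C^{0,\beta}(\oO)$ and $|B|\le1/4$. Also $\nabla p[w_h]=\nabla p_h$.

Suppose that $h_1,\dots,h_{k-1}$ have been chosen, and write $h=h_k$. Below, the constants $c_k$ and the terms $o(1)$ as $h\to0$ may depend on $\chi_1,\dots,\chi_k$ and on the earlier choices. The $c_k$ do not depend on $h$, and neither depends on the later choices. Put
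\[
f_k=\chi_k\sin(x_1/h),\qquad v=(1+h^2A)^{-1}(\tfrac32f_k),\qquad z=v-f_k.
\]
By \eqref{pform},
\[
\int z\varphi+h^2\fa(z,\varphi)=\frac12\int(f_k+h^2\Delta f_k)\varphi-h^2\int B\nabla p[f_k]\cdot\nabla\varphi.
\]
We have $\|f_k+h^2\Delta f_k\|_2\le c_kh$ and $2\|\nabla p[f_k]\|_2\le\|B_k\nabla f_k\|_2\le Ch^{\beta-1}$. Taking $\varphi=z$ gives $\|\nabla z\|_2\le c_kh^{\beta-1}$. Since $|\sum_{j\ge k}B_j|\le h^\beta$, it follows that
\begin{equation}\label{far}
\sum_{j\ge k}\int B_j\nabla\psi_h\cdot\nabla v=\int B_k\nabla\psi_h\cdot\nabla f_k+O(c_kh^{2\beta-1})=h^{\beta-1}(m_k+o(1)),
\end{equation}
where $m_k=\frac12\int\chi_k^2\partial_1\psi>0$. For the earlier terms, integration by parts gives
\begin{equation}\label{early}
\Bigl|\sum_{1\le j<k}\int B_j\nabla\psi_h\cdot\nabla v\Bigr|\le c_k\|v\|_\infty.
\end{equation}

On the other hand $f_kw_h=0$, so $|\fa(w_h,v)|=h^{-2}|\int vw_h|\le Ch^{d-2}\|v\|_\infty$. With \eqref{pform} and \eqref{near2}, this yields
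\[
\Bigl|\sum_{j\ge1}\int B_j\nabla\psi_h\cdot\nabla v\Bigr|\le Ch^{-\gamma}\|v\|_\infty.
\]
Comparing with \eqref{far} and \eqref{early}, we get
\[
h^{\beta-1}(m_k+o(1))\le(Ch^{-\gamma}+c_k)\|v\|_\infty.
\]
By \eqref{gam} we can choose $h_k$ so small that $\|v\|_\infty\ge k$, whatever the later choices are. Since $\|f_k\|_\infty\le1$, this proves \eqref{fail} along $\lambda=h_k^{-2}$.\qed

\subsection{Laminates}

We prove Theorem \ref{sharp}(ii) and (iii). Now $\Omega$ is a bounded Lipschitz domain, or a half space with $d\ge3$. We take
\[
\sigma_{i,e}=\diag\bigl((1\pm b)^{-1},1,\dots,1\bigr),\qquad|b|\le1/2.
\]
On the half space we solve \eqref{res} by the Lax--Milgram lemma, among pairs with $u_{i,e}\in L^{2d/(d-2)}$, $\nabla u_{i,e}\in L^2$ and $u_i-u_e\in L^2$.

\begin{lemma}\label{lam}
Let $0<a\le1/2$ and $\mu,M>0$, and let $D$ be a ball with closure in $\Omega$. For all sufficiently small $h$ there is $s\in C_c^\infty(D)$ with the following property. If $b=a\cos(x_1/h)$ on $D$ and $\lambda=\mu h^{-2}$, then the solution of \eqref{res} satisfies $\lambda\|u\|_\infty>M\|s\|_\infty$. The required smallness of $h$ does not depend on $b$ outside $D$.
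\end{lemma}

\begin{proof}
Put $\Delta'=\Delta-\partial_1^2$ and $P=2\mu\Delta-\mu a^2\Delta'$. There is a real $\phi\in C_c^\infty(D)$ with
\begin{equation}\label{non}
\|P\phi\|_\infty>M\|(P+\Delta)\phi\|_\infty.
\end{equation}
This is a classical non-inequality, cf.\ \cite{LM}, and we recall the construction. As $P$ and $P+\Delta$ are linearly independent, some quadratic form $q$ has $Pq=1$ and $(P+\Delta)q=0$. Let $\xi\in C_c^\infty(B(0,1))$ equal $1$ near $0$, and put $\phi_l=q\sum_{j=1}^l\xi(2^j\cdot)$. Then $P\phi_l(0)=l$, while $(P+\Delta)\phi_l$ is bounded uniformly in $l$. A translation and a dilation give \eqref{non}.

Put $y=x_1/h$, $J=-\Delta'\phi$ and $H=2a^{-1}\Delta\phi$, so that $J+aH/2=\partial_1^2\phi$. The field $V=(J,\partial_2\partial_1\phi,\dots,\partial_d\partial_1\phi)$ is divergence free. Define
\[
v_{i,e}=\partial_1\phi\pm h(H+aJ)\sin y+\tfrac14haH\sin2y,\qquad v=v_i-v_e.
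\]
Then $\partial_1v_{i,e}=(1\pm a\cos y)(J\pm H\cos y)+O(h)$. Hence
\[
\sigma_{i,e}\nabla v_{i,e}=V\pm H\cos y\;e_1+X_{i,e},
\]
where $X_{i,e}=O(h)$ uniformly and all terms are supported in $D$.

Let $s=\lambda v-\partial_1(H\cos y)$. The pair $(v_i,v_e)$ satisfies \eqref{res} up to the errors $\pm\int X_{i,e}\cdot\nabla\varphi$. Test the equations for $u_{i,e}-v_{i,e}$ with these differences and subtract. This gives $\lambda\|u-v\|_2^2\le C(\|X_i\|_2^2+\|X_e\|_2^2)$, that is, $\|u-v\|_2=O(h^2)$. Therefore
\begin{align*}
\tfrac12ah\,\lambda u&=(P\phi)\sin y+O(h)&&\text{in }L^2(\Omega),\\
\tfrac12ah\,s&=((P+\Delta)\phi)\sin y+O(h)&&\text{in }L^\infty(\Omega).
\end{align*}
For any $t<\|P\phi\|_\infty$, the set where $|(P\phi)\sin y|>t$ has measure bounded below as $h\to0$. So the lemma follows from \eqref{non}.
\end{proof}

For (ii), choose $\chi_k\in C_c^\infty(\Omega)$ with $0\le\chi_k\le1$ and $\chi_k=1$ on a ball $D_k$. Let their supports be disjoint and lie in a fixed compact subset of $\Omega$. Let $h_k<1/k$ be given by Lemma \ref{lam} for $D=D_k$, $a=2^{-k}$, $\mu=1$ and $M=k$. The function $b=\sum_k2^{-k}\chi_k\cos(x_1/h_k)$ is continuous, and \eqref{fail} holds along $\lambda=h_k^{-2}$.

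For (iii), apply the lemma with $a=1/2$ and $b=\frac12\cos(x_1/h)$ on the whole half space, taking for $\mu$ the prescribed value of $\lambda$. The functions $u_{i,e}(hx)$ solve the problem with $b=\frac12\cos x_1$, parameter $\mu$ and datum $h^2s(hx)$. The ratio $\lambda\|u\|_\infty/\|s\|_\infty$ is unchanged by this scaling. The potentials lie in $L^{2d/(d-2)}$, so their $L^2$ norms on unit balls are bounded. The local argument in Step 5 of Section 3 then shows that they belong to $W^{1,\infty}(\Omega)$. They belong to $W^{2,p}_{loc}(\oO)$ by scalar elliptic regularity.\qed

\section{Bidomain operators}

In the last two sections we assume the hypotheses of Theorem \ref{main}.

\subsection{Analyticity of the semigroup}

\begin{theorem}\label{semi}
For $1\le p\le\infty$ there is an operator $A_p$ in $L^p(\Omega)$ whose resolvent is consistent with that of $A$ and satisfies
\[
|\lambda|\|(\lambda+A_p)^{-1}\|_{\mathcal L(L^p(\Omega))}\le C_\varepsilon\qquad(\lambda\in\Sigma_{\pi-\varepsilon},\ 0<\varepsilon<\pi/2).
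\]
Thus $-A_p$ generates a bounded analytic semigroup of angle $\pi/2$. The semigroup is strongly continuous on $L^p(\Omega)$ for $p<\infty$, and on $C(\oO)$.
\end{theorem}

\begin{proof}
The operator $\mathcal R_\lambda=(\lambda+A)^{-1}$ is symmetric for the bilinear pairing. So \eqref{m1} gives the bound for $p=\infty$ and $p=1$, and interpolation gives it for all $p$.

Let $s\in C(\oO)$. Since $\lambda\mathcal R_\lambda1=1$, we may apply \eqref{m1} to $s-s(x)$ and obtain
\[
|\lambda\mathcal R_\lambda s(x)-s(x)|\le C\sup_y\frac{|s(y)-s(x)|}{(1+\lambda^{1/2}|x-y|)^\kappa}\longrightarrow0\qquad(\lambda\to+\infty),
\]
uniformly in $x$. By density, $\lambda\mathcal R_\lambda\to I$ strongly in $L^p$ for $p<\infty$. Hence the pseudo-resolvent $\mathcal R_\lambda$ is injective with dense range in these spaces and in $C(\oO)$. It is injective on $L^\infty\subset L^2$ as well. In each space it is therefore the resolvent of a sectorial operator.
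\end{proof}

\begin{remark}\label{W2p}
Let $\partial\Omega$ be $C^{1,1}$, $\beta=1$ and $1<p<\infty$. Each of $u_i,u_e$ solves its own conormal problem with right side $\pm(s-\lambda u)$. The scalar $W^{2,p}$ estimate \cite[Chapter 2]{Gri} gives $\|\nabla^2u_i\|_p+\|\nabla^2u_e\|_p\le C\|s\|_p$. So the second order estimates of \cite{GK,HP} also hold without \eqref{comp}.
\end{remark}

\subsection{Functional calculus}

\begin{theorem}\label{Hinf}
Let $0<\theta<\pi$ and $1<p<\infty$. If $\Phi$ is bounded and holomorphic on $\Sigma_\theta$, and we set $\Phi(0)=0$, then
\[
\|\Phi(A)s\|_p\le C_{p,\theta}\sup_{\Sigma_\theta}|\Phi|\,\|s\|_p\qquad(s\in L^2\cap L^p).
\]
Moreover, $\Phi(A)$ is of weak type $(1,1)$.
\end{theorem}

\begin{proof}
Let $|\Phi|\le1$. Multiplying by $lz(1+lz)^{-1}\,l(l+z)^{-1}$ and letting $l\to\infty$, we may assume that $\Phi$ decays polynomially at $0$ and $\infty$. Then
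\[
T=\Phi(A)=\frac1{2\pi i}\int_{\partial\Sigma_{\theta/2}}\Phi(z)(z-A)^{-1}\,dz,
\]
and $\|T\|_{\mathcal L(L^2)}\le1$ by the spectral theorem.

Let $x\in\oO$ and $x'\in\Omega(x,r)$, and let $s\in L^\infty$ vanish in $B(x,2r)$. We use \eqref{m2} for $|z|\le r^{-2}$ and \eqref{m1} for $|z|>r^{-2}$. This gives
\[
|Ts(x')-Ts(x)|\le C\|s\|_\infty\int_0^\infty\min\{(r\sqrt t)^\kappa,(r\sqrt t)^{-\kappa}\}\frac{dt}t\le C\|s\|_\infty.
\]
If $b\in L^2$ has mean zero and vanishes outside $B(x,r)$, then $\int(Tb)s=\int b\,(Ts-Ts(x))$ by symmetry. Hence
\[
\|Tb\|_{L^1(\Omega\setminus B(x,2r))}\le C\|b\|_1.
\]
This is H\"ormander's condition. Lebesgue measure on $\Omega$ is doubling, so the Calder\'on--Zygmund decomposition \cite[Chapter III]{CW} shows that $T$ is of weak type $(1,1)$. Interpolation and duality finish the proof.
\end{proof}

On functions of mean zero, $A_p$ is invertible by \eqref{small}, duality and interpolation. By Theorem \ref{Hinf} it has bounded imaginary powers of angle zero there. The Dore--Venni theorem \cite{DV} therefore gives maximal $L^q$-regularity in $L^p(\Omega)$ on bounded time intervals, for all $1<p,q<\infty$.

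\section{Solutions for continuous initial data}

The strong continuity on $C(\oO)$ allows us to solve \eqref{BDE} without assuming any derivatives of the initial data.

\begin{theorem}
Let $f,g$ be locally Lipschitz, and let $s_i=-s_e=s$ be locally H\"older continuous from $[0,\infty)$ to $C(\oO)$. Put $Z=C(\oO)^{1+m}$. For each $(u_0,w_0)\in Z$ there is $T>0$ such that \eqref{BDE} has a unique solution
\[
(u,w)\in C([0,T);Z)\cap C^1((0,T);Z)
\]
with $u_{i,e}(t)\in H^1(\Omega)$ and $\int u_e(t)=0$ for $0<t<T$. The spatial equations and boundary conditions hold weakly at each such $t$. If $\partial\Omega$ is $C^{1,1}$ and $\beta=1$, then $u_{i,e}(t)\in W^{2,p}(\Omega)$ for all $p<\infty$.
\end{theorem}

\begin{proof}
The system is equivalent to
\[
u'+Au=s-f(u,w),\qquad w'=-g(u,w),
\]
with $u_e$ recovered from \eqref{ell}. By Theorem \ref{semi}, the operator $\diag(A,0)$ is densely defined and sectorial in $Z$. The right side is locally H\"older in $t$ and locally Lipschitz on $Z$. Local existence and uniqueness follow from \cite[Theorem 3.3.3]{Hen}, with fractional power exponent zero. The last assertion follows as in Remark \ref{W2p}.
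\end{proof}

\begin{thebibliography}{99}

\bibitem{AGH} K. Abe, Y. Giga and M. Hieber, \emph{Stokes resolvent estimates in spaces of bounded functions}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 537--559.

\bibitem{BCP} Y. Bourgault, Y. Coudi\`ere and C. Pierre, \emph{Existence and uniqueness of the solution for the bidomain model used in cardiac electrophysiology}, Nonlinear Anal. Real World Appl. 10 (2009), 458--482.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.

\bibitem{CS} P. Colli Franzone and G. Savar\'e, \emph{Degenerate evolution systems modeling the cardiac electric field at micro- and macroscopic level}, in: Evolution Equations, Semigroups and Functional Analysis, Birkh\"auser, 2002, 49--78.

\bibitem{LM} K. de Leeuw and H. Mirkil, \emph{A priori estimates for differential operators in $L_\infty$ norm}, Illinois J. Math. 8 (1964), 112--124.

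\bibitem{DV} G. Dore and A. Venni, \emph{On the closedness of the sum of two closed operators}, Math. Z. 196 (1987), 189--201.

\bibitem{GS} J. Geng and Z. Shen, \emph{Resolvent estimates in $L^\infty$ for the Stokes operator in nonsmooth domains}, arXiv:2408.03844.

\bibitem{Gia} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton Univ. Press, 1983.

\bibitem{GK} Y. Giga and N. Kajiwara, \emph{On a resolvent estimate for bidomain operators and its applications}, arXiv:1610.02120 (2016).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gri} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{Hen} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

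\bibitem{HHS} M. Hieber, A. Hussein and M. Saal, \emph{Global strong well-posedness of the stochastic bidomain equations with FitzHugh--Nagumo transport}, arXiv:2002.03960.

\bibitem{HKKT} M. Hieber, N. Kajiwara, K. Kress and P. Tolksdorf, \emph{Strong time periodic solutions to the bidomain equations with FitzHugh--Nagumo type nonlinearities}, arXiv:1708.05304.

\bibitem{HP} M. Hieber and J. Pr\"uss, \emph{Bounded $H^\infty$-calculus for a class of nonlocal operators: the bidomain operator in the $L_q$-setting}, Math. Ann. 378 (2020), 1095--1127.

\bibitem{Lie} G. M. Lieberman, \emph{Oblique Derivative Problems for Elliptic Equations}, World Scientific, 2013.

\bibitem{Sav} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.

\bibitem{Shen} Z. Shen, \emph{Resolvent estimates for the Stokes operator in a three-dimensional Lipschitz domain}, arXiv:2609.02552.

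\bibitem{Sta} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965), 189--258.

\bibitem{Ste} H. B. Stewart, \emph{Generation of analytic semigroups by strongly elliptic operators}, Trans. Amer. Math. Soc. 199 (1974), 141--162.

\end{thebibliography}

\end{document}
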